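\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{booktabs}

\newcommand{\cl}{\ensuremath{\mathcal{L}}}
\newcommand{\I}{\ensuremath{\mathcal{I}}}
\newcommand{\T}{\ensuremath{\mathcal{T}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\renewcommand{\O}{\ensuremath{\mathcal{O}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newtheorem{problem}{Problem}

\title{Complexity Dichotomies for Graph Search Trees and the Intermezzo Problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Problems, reductions and completeness}
\keywords{Generic Search, last-in tree, Intermezzo problem, complexity dichotomy}

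\begin{document}

\maketitle

\begin{abstract}
A spanning tree is a last-in tree of Generic Search if some connected vertex ordering makes the parent of every vertex its latest earlier neighbor. Beisegel, Köhler, Ratajczak, Scheffler, and Strehler proved that recognizing these trees is \NP-complete for rooted trees of height five. We show that the problem is \NP-complete for height three and solvable in linear time for height two. More generally, we determine its complexity for every minor-closed class of spanning trees: it is \NP-complete if the class contains one of two families of spiders, and polynomial otherwise. On $H$-free graphs, it is polynomial if $H$ is an induced subgraph of some $P_4+sK_1$, and \NP-complete otherwise. We also find the exact height thresholds for bipartite graphs, for split graphs, and for the related Intermezzo problem. Finally, we show that the Intermezzo problem on tree-shaped partial orders is fixed-parameter tractable in the height, with a doubly exponential dependence that is necessary under the Exponential Time Hypothesis.
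\end{abstract}

\section{Introduction}

A search tree records only part of the order in which a graph was traversed. Reconstructing a suitable order from the tree means extending a partial order under constraints of the form ``this element is not between those two''. This paper determines how complex the tree or the graph has to be for this task to become hard.

\subparagraph{Graph Searches.} The trees of Depth First Search and of Breadth First Search (BFS) can be recognized in linear time~\cite{hagerup,korach,manber}. Beisegel et al.~\cite{recognition} extended the question to other searches. They distinguished \emph{first-in trees}, where a vertex is attached to its first visited neighbor, from \emph{last-in trees} or \emph{\cl-trees}, where it is attached to the last neighbor visited before it. Scheffler~\cite{scheffler2022} proved that recognizing \cl-trees of BFS is \NP-complete and asked about \emph{Generic Search} (GS), which may visit any vertex that has a visited neighbor. For GS, it is easy to find a search ordering that extends a given partial order~\cite{psop}, and recognition is trivial if any earlier neighbor may serve as the parent~\cite{krowiorz}.

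Nevertheless, Beisegel, Köhler, Ratajczak, Scheffler, and Strehler~\cite{source} showed that recognizing \cl-trees of GS is \NP-complete for rooted trees of height~5, and on split graphs for height~12. We know of no later improvement of these bounds. They conjectured that height~2 and possibly height~3 are easy, suspected that bipartite graphs are hard, and asked about threshold graphs.

\subparagraph{Total Ordering.} The \emph{Intermezzo problem} of Guttmann and Maucher~\cite{guttmann} asks for a linear extension of a partial order such that, for each of some given disjoint triples $(x,y,z)$ with $y<z$, the element $x$ is not between $y$ and $z$. The \emph{General Intermezzo problem}~\cite{source} allows the triples to intersect. Constraints of this kind already occur in Papadimitriou's polygraphs~\cite{papadimitriou}. It is shown in~\cite{source} that the general problem is \NP-complete on tree-shaped orders (\emph{cs-trees}) of height~6, and that the disjoint version is \NP-complete on cs-trees and on orders of height~36. The disjoint version on cs-trees of bounded height was left open, as were lattices and interval orders.

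\subparagraph{Our Contribution.} In \cref{sec:ltree}, we show that \cl-tree recognition of GS is \NP-complete for height~3 and easy for height~2. This proves the first half of the conjecture above and refutes the second, unless $\mathsf{P}=\NP$. We then give two complete classifications, each for both the rooted and the unrooted problem.
\begin{itemize}
\item On a minor-closed class of spanning trees, the problem is \NP-complete if the class contains all spiders with legs of length three, or all spiders with two long legs and many legs of length two. Otherwise it is polynomial (\cref{thm:trees}).
\item On $H$-free graphs, the problem is polynomial if $H$ is an induced subgraph of some $P_4+sK_1$. Otherwise it is \NP-complete (\cref{thm:hfree}). On cographs, and hence on threshold graphs, the rooted problem takes linear time.
\end{itemize}
In \cref{sec:intermezzo}, we answer the questions on the Intermezzo problem. In particular, the disjoint version can be solved in time $2^{2^{h-1}}n^{\O(1)}$ on cs-trees of height~$h$, but not in time $2^{2^{o(h)}}n^{\O(1)}$ unless the Exponential Time Hypothesis fails. \Cref{tab:results} lists all height thresholds.

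\begin{table}[ht]
\centering
\caption{Height thresholds. Heights count edges for trees and elements for partial orders.}\label{tab:results}
\begin{tabular}{llccc}
\toprule
Problem & Input & Polynomial & \NP-complete & Bound in~\cite{source}\\
\midrule
Rooted \cl-tree of GS & all graphs & $\le 2$ & 3 & 5\\
 & split graphs & $\le 3$ & 4 & 12\\
 & bipartite graphs & $\le 3$ & 4 & open\\
General Intermezzo & all orders & 1 & 2 & 6\\
 & cs-trees & $\le 2$ & 3 & 6\\
Intermezzo & all orders & $\le 2$ & 3 & 36\\
 & cs-trees & every fixed height & -- & open\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

Graphs are finite, simple, and undirected, and $n$ denotes the number of vertices. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We write $P_4+sK_1$ for a path on four vertices together with $s$ isolated vertices. \emph{Cographs} are the $P_4$-free graphs, and the \emph{claw} is $K_{1,3}$. The vertices of a \emph{split graph} can be partitioned into a clique and an independent set.

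In a tree with root $r$, we write $p(v)$ for the parent of $v$ and $\ch(v)$ for its set of children. A \emph{leaf} is a vertex without children. Two vertices are \emph{incomparable} if neither is an ancestor of the other. The \emph{depth} of $v$ is its distance from $r$. The \emph{height} of $v$ is the largest number of edges on a downward path from $v$, and the height of the tree is that of $r$.

A \emph{minor} of a tree is obtained by contracting edges. For rooted trees, the vertex containing the old root is the new root. Thus, the minors of a rooted tree are the restrictions of its ancestor relation to vertex sets containing the root. A \emph{spider} consists of a root with paths attached to it, called \emph{legs}. The \emph{length} of a leg is its number of non-root vertices. We need two families:
\begin{itemize}
\item $S_k$ is the spider with $k$ legs of length 3;
\item $R_k$ is the spider with two legs of length $k$ and $k$ legs of length 2.
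\end{itemize}

We write $u\prec v$ if $u$ precedes $v$ in the ordering under discussion. A vertex ordering of a graph is a \emph{GS ordering} if each vertex but the first has an earlier neighbor. Its \emph{\cl-tree} joins each such vertex to the last of its earlier neighbors.

The \emph{height} of a partial order is the size of a longest chain. A \emph{cs-tree} is the ancestor relation of a rooted tree. An \emph{interval order} is a partial order that can be represented by nonempty open real intervals such that $u$ is smaller than $v$ exactly if the interval of $u$ lies entirely to the left of that of $v$.

In instances of 3-SAT, each clause has between one and three literals, on distinct variables. The \emph{Exponential Time Hypothesis} (ETH)~\cite{eth} implies that instances with $\nu$ variables cannot be solved in time $2^{o(\nu)}$. All problems below are in \NP, with an ordering as the certificate.

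\section[Complexity of the L-tree Recognition Problem]{Complexity of the \cl-tree Recognition Problem}\label{sec:ltree}

\begin{problem}[Rooted \cl-Tree Recognition Problem of GS]~
\begin{description}
\item[Instance:] A graph $G$ and a spanning tree $T$ of $G$ with root $r$.
\item[Question:] Is $T$ the \cl-tree of a GS ordering of $G$ that starts in $r$?
\end{description}
\end{problem}

\noindent We call this the \emph{rooted problem}. In the \emph{unrooted problem}, the ordering may start anywhere. It can be solved by trying all $n$ roots.

We first restate the rooted problem as a one-player game. The restatement rests on the U-bend condition of~\cite{source}, and the game resembles deadlock avoidance for concurrent processes~\cite{gold}.

\begin{definition}
A \emph{position} is a set $F$ of pairwise incomparable vertices of $T$ that is independent in $G$. The \emph{move} at $v\in F$ leads to $F^v:=(F\setminus\{v\})\cup\ch(v)$. It is \emph{legal} if $F^v$ is independent. A position is \emph{solvable} if a sequence of legal moves leads from it to $\emptyset$. Such a sequence starting from $\{r\}$ is a \emph{solution}, and the positions it passes through are its \emph{frontiers}.
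\end{definition}

A solution moves at, or \emph{visits}, every vertex exactly once, so we regard it as a vertex ordering. A vertex $v\ne r$ is in the frontier from the visit of $p(v)$ until its own visit. We write $U(F)$ for the set consisting of $F$ and all descendants of its vertices.

\begin{lemma}\label{lem:game}
An ordering that starts in $r$ is a GS ordering with \cl-tree $T$ if and only if it is a solution.
\end{lemma}
\begin{proof}
Both conditions imply that every vertex comes after its parent in $T$. An ordering with this property is a GS ordering. Its \cl-tree differs from $T$ exactly if there is an edge $uv$ with $p(v)\prec u\prec v$. In that case, $u$ and $v$ are both in the frontier just before $u$ is visited. Conversely, if adjacent vertices $u\prec v$ share a frontier, then $p(v)\prec u\prec v$.
\end{proof}

In particular, every solution satisfies the following for distinct $u$ and $v$ with $v\neq r$.
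\begin{equation}\label{eq:star}
\text{If $v$ is adjacent to a child of $u$, then $u$ is not between $p(v)$ and $v$.}
\end{equation}

\begin{lemma}\label{lem:mono}
Every subset $F'$ of a solvable position $F$ is solvable. Hence, if legal moves lead from a position to one of its subsets, then either both are solvable or neither is.
\end{lemma}
\begin{proof}
Take legal moves from $F$ to $\emptyset$ and omit those outside $U(F')$. This replaces each position by its intersection with $U(F')$.
\end{proof}

A move at a leaf is always legal, so leaves can be deleted from any position without affecting its solvability. The next lemma transfers hardness to the unrooted problem.

\begin{lemma}\label{lem:root}
Let $(G',T')$ arise from a rooted instance $(G,T,r)$ in one of two ways.
\begin{enumerate}[(a)]
\item Add vertices $a,b$, tree edges $ra,rb$, the non-tree edge $ab$, and any set of non-tree edges from $a$ to $V(G)$.
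\item Add vertices $a,b,c,d$, tree edges $ra,ac,rb,bd$, and non-tree edges $ad,bc$.
\end{enumerate}
Then the unrooted instance $(G',T')$ is equivalent to $(G,T,r)$.
\end{lemma}
\begin{proof}
Given a solution for $(G,T,r)$, replace $r$ by $(a,r,b)$ or by $(a,c,r,b,d)$, respectively. This is a solution for $T'$ rooted in $a$.

Conversely, take a solution for some rooting of $T'$. If the root were in $V(G)$, then $a$ and $b$ would enter the frontier together. In (a) they are adjacent, and in (b) neither can be visited before the other. So the root is a new vertex. Deleting the new vertices yields a solution for $(G,T,r)$, because its frontiers are subsets of the old ones.
\end{proof}

\subsection{Trees of Small Height}

Most of our reductions start from one ordering problem. It is a condensed variant of the reduction of Guttmann and Maucher~\cite{guttmann}, and we claim no novelty for it.

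Let $\I$ be an instance of 3-SAT and let $O$ be the set of occurrences of literals in its clauses. Order each clause cyclically, and let $o^+$ and $o^-$ be the successor and predecessor of $o\in O$. Two occurrences are \emph{complementary} if their literals are negations of each other. An ordering of $A_\I:=\{x_o,y_o,z_o\mid o\in O\}$ is \emph{good} if
\begin{description}
\item[(G1)] $x_o\prec y_o\prec z_o$ or $y_o\prec z_o\prec x_o$ for every $o$;
\item[(G2)] $y_o\prec x_{o'}$ whenever $o$ and $o'$ are complementary;
\item[(G3)] $x_o\prec z_{o^+}$ for every $o$.
\end{description}

\begin{lemma}\label{lem:good}
There is a good ordering if and only if $\I$ is satisfiable. In that case, there is one in which all $y$-elements precede all $z$-elements.
\end{lemma}
\begin{proof}
Given a good ordering, call $o$ \emph{active} if $x_o\prec y_o$. Complementary active occurrences $o,o'$ would give $x_o\prec y_o\prec x_{o'}\prec y_{o'}\prec x_o$. A clause without an active occurrence would give $x_o\prec z_{o^+}\prec x_{o^+}$ all around the clause. Both are impossible, so making the active literals true satisfies $\I$.

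Given a satisfying assignment, list the following five blocks:
\begin{enumerate}
\item the $y_o$ with $o$ false;
\item the $x_o$ with $o$ true;
\item the $y_o$ with $o$ true;
\item the pairs $(z_o,x_o)$ with $o$ false, where the pair of $o$ precedes that of $o^+$ if both are false;
\item the $z_o$ with $o$ true.
\end{enumerate}
The fourth block can be arranged in this way because every clause has a true occurrence. Conditions (G1) and (G3) are immediate. Condition (G2) holds because exactly one of two complementary occurrences is true.
\end{proof}

\begin{theorem}\label{thm:three}
The rooted problem is \NP-complete even if $T$ is one of the spiders $S_k$, and hence for trees of height~3.
\end{theorem}
\begin{proof}
For each $o\in O$, the tree has the two legs
\[ r-y_o-z_o-\bar z_o \qquad\text{and}\qquad r-w_o-x_o-\bar x_o. \]
The non-tree edges are
\[ \bar x_oz_o,\quad \bar z_{o^+}w_o,\quad \bar z_{o^+}x_o \quad\text{for all } o, \qquad\text{and}\qquad \bar x_{o'}y_o \quad\text{for all complementary } o,o'. \]
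Consider a solution and apply~\eqref{eq:star}. The edge $\bar x_oz_o$ gives (G1). The edge $\bar x_{o'}y_o$ shows that $x_{o'}$ is not between $r$ and $y_o$, which gives (G2). The other two edges show that $z_{o^+}$ is neither between $r$ and $w_o$ nor between $w_o$ and $x_o$, which gives (G3). So the solution induces a good ordering.

Conversely, visit $r$, then all $w_o$, and then follow a good ordering, visiting each barred vertex directly after its parent. Every non-tree edge has a barred endpoint $\bar u$, which is in the frontier only directly after the visit of $u$. By (G1)--(G3), the other endpoint is not in the frontier at that time. So this is a solution, and \cref{lem:good} completes the proof.
\end{proof}

The height cannot be lowered further.

\begin{theorem}\label{thm:two}
The rooted problem can be solved in linear time if $T$ has height at most~2, and also if $G$ is bipartite and $T$ has height at most~3.
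\end{theorem}
\begin{proof}
Let $D$ be the digraph with an arc $(u,v)$ whenever $u$ and $v$ are distinct siblings and $u$ is adjacent to a child of $v$. We claim that a solution exists if and only if no two siblings are adjacent and $D$ is acyclic. Both conditions can be tested in linear time.

They are necessary, since siblings enter the frontier together and, by~\eqref{eq:star}, an arc $(u,v)$ forces $u\prec v$. If they hold, traverse $T$ in preorder, taking siblings in a topological order of $D$. Let $u$ and $w$ be distinct vertices of one frontier, where the depth of $w$ exceeds that of $u$ by $\delta\ge0$. If $\delta=0$, they are siblings. If $\delta=1$, then $p(w)$ is an earlier sibling of $u$, so $(u,p(w))$ is not an arc. Otherwise, $u$ has depth~1 and $w$ has depth~3, and $G$ is bipartite. In all cases, $u$ and $w$ are not adjacent.
\end{proof}

\subsection{Minor-Closed Classes of Trees}

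Many legs of length three are not the only source of hardness. In the next reduction, two long legs trace a monotone path in a grid, as in the geometric view of two concurrent transactions~\cite{ypk}.

\begin{lemma}\label{lem:long}
The rooted problem is \NP-complete for spiders in which all but two legs have length~2.
\end{lemma}
\begin{proof}
Let $\I$ have variables $\xi_1,\dots,\xi_\nu$ and put $M:=3\nu+2$. A \emph{staircase} is a sequence of cells from $(0,0)$ to $(M-1,M-1)$ in which each step increases one coordinate by one. Assign the cell $(3\ell+1,3\ell)$ to the literal $\xi_\ell$ and the cell $(3\ell,3\ell+1)$ to $\lnot\xi_\ell$. We form a collection of \emph{tests} $P\times Q$. For $0\le i<M$, there is the test $\{i\}\times\{i\}$. For each clause, there is the test in which $P$ and $Q$ consist of the first and second coordinates of the cells of its literals.

We claim that some staircase meets all tests if and only if $\I$ is satisfiable. A staircase through all diagonal cells uses only cells $(i,j)$ with $|i-j|\le1$, and it uses exactly one of the two cells of each variable. So it encodes an assignment, and every assignment is encoded in this way. Coordinates belonging to different variables differ by at least two. Hence, the only cells of a clause test with $|i-j|\le 1$ are those of its literals. This proves the claim.

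The spider has the legs $r-a_0-\dots-a_M$ and $r-b_0-\dots-b_M$. For each test $P\times Q$, it has a leg $r-t-\bar t$, and we add the non-tree edges
\[ ta_M,\qquad tb_M,\qquad \bar ta_i\ \ (i<M,\ i\notin P),\qquad \bar tb_j\ \ (j<M,\ j\notin Q). \]
In a solution, $a_M$ and $b_M$ cannot enter the frontier before all test vertices $t$ have been visited. Until then, each frontier after $\{r\}$ contains one $a_i$ and one $b_j$ with $i,j<M$, and the pairs $(i,j)$ trace the beginning of a staircase. When $t$ is visited, $\bar t$ enters the frontier, so $(i,j)\in P\times Q$. Thus, some staircase meets all tests.

Conversely, advance the long legs along such a staircase. Visit $t$ and $\bar t$ as soon as the staircase meets the corresponding test, and finish the long legs at the end. This is a solution.
\end{proof}

We now show that there are no other sources of hardness.

\begin{lemma}\label{lem:algo}
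Let $k\ge3$. If neither $S_k$ nor $R_k$ is a minor of $T$, then the rooted problem can be solved in time $n^{\O(k^2)}$.
\end{lemma}
\begin{proof}
Call a position \emph{reduced} if it has no legal move at a vertex of height at most one. In particular, a reduced position contains no leaf. If the move at a vertex $v\in F$ of height at most one is legal, then this move and the moves at the children of $v$ lead to $F\setminus\{v\}$. Repeating this with a fixed tie-breaking rule gives a reduced position $\red(F)$. By \cref{lem:mono}, it is solvable if and only if $F$ is.

Consider the digraph on reduced positions with an arc from $F$ to $\red(F^v)$ for every legal move $v$ in $F$. A solution exists if and only if $\emptyset$ is reachable from $\red(\{r\})$. We explore the reachable part of this digraph, and it remains to bound its size.

As $S_k$ is not a minor of $T$, every set of pairwise incomparable vertices contains fewer than $k$ vertices of height at least two. Call a vertex \emph{tall} if its height is at least $k-1$, and \emph{medium} if its height is between $2$ and $k-2$. Vertices of equal height are incomparable, so there are at most $k^2$ medium vertices. Call a position $F$ \emph{forked} if $U(F)$ contains two incomparable tall vertices.

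Let $F$ be reduced and forked. Suppose that it contains $k$ vertices of height one. Take the root, these vertices with one child each, and a downward path on $k$ vertices from each of the two tall vertices. They form an $R_k$ minor, a contradiction. So $F$ has fewer than $k$ vertices of height one and fewer than $k$ vertices of larger height. Hence, there are at most $(n+1)^{2k}$ forked reduced positions.

Every other reachable position is the end of a path that avoids forked positions and starts at $\red(\{r\})$ or at an out-neighbor of a forked position. There are at most $1+n(n+1)^{2k}$ such starting points. Each position on such a path contains at most one tall vertex, and each arc corresponds to a move at this vertex or at a medium vertex. The path is therefore determined by its start, by its length, and by the step, if any, at which each medium vertex is moved. As the length is at most $n$, there are at most $(n+1)^{k^2+1}$ paths per starting point.
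\end{proof}

\begin{theorem}\label{thm:trees}
Let $\T$ be a minor-closed class of rooted trees. The rooted problem for spanning trees in $\T$ is \NP-complete if $\T$ contains $S_k$ for all $k$ or $R_k$ for all $k$. Otherwise, it can be solved in polynomial time. The same holds for the unrooted problem and minor-closed classes of unrooted trees.
\end{theorem}
\begin{proof}
The trees in \cref{thm:three,lem:long} are minors of $S_k$ and $R_k$, respectively, for large $k$. This remains true after adding the two leaves of \cref{lem:root}(a). This proves hardness in both settings.

In the remaining case, there is a $k\ge3$ such that $\T$ contains neither $S_k$ nor $R_k$, since each family is a chain under the minor relation. Then \cref{lem:algo} applies. In the unrooted setting, it applies to every rooting of every tree in $\T$.
\end{proof}

Since $R_3$ and all $S_k$ with $k\ge2$ have diameter six, we obtain the unrooted counterpart of the height threshold.

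\begin{corollary}
The unrooted problem is polynomial for trees of diameter at most~5 and \NP-complete for trees of diameter~6.
\end{corollary}

\subsection{Classes of Graphs}

We begin with three hard classes.

\begin{theorem}\label{thm:splitbip}
On split graphs and on bipartite graphs, the rooted problem is \NP-complete for trees of height~4 and polynomial for trees of height at most~3.
\end{theorem}
\begin{proof}
\emph{Hardness on split graphs.} In the instance of \cref{thm:three}, subdivide each tree edge $y_oz_o$ by a vertex $\bar y_o$ and each tree edge $w_ox_o$ by a vertex $\bar w_o$. Turn $r$ and all barred vertices into a clique. The other vertices are independent, and the tree has height~4.

Now $\bar x_o$ is adjacent to both $\bar y_o$ and $z_o$, and $\bar z_{o^+}$ is adjacent to $w_o$, $\bar w_o$, and $x_o$. So~\eqref{eq:star} yields (G1)--(G3) as before. For the converse, we again visit each barred vertex directly after its parent. Then no frontier contains two vertices of the clique, and the previous argument covers the other edges.

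\emph{Hardness on bipartite graphs.} The tree consists of an edge $rw$ and, for each $o$, the paths
\[ r-y_o-z_o-\bar z_o\qquad\text{and}\qquad w-q_o-x_o-\bar x_o. \]
The non-tree edges are $wz_o$, $z_ox_o$, and $q_o\bar z_{o^+}$ for all $o$, and $y_o\bar x_{o'}$ for all complementary $o,o'$. Each edge joins an odd and an even depth.

In a solution, \eqref{eq:star} gives (G2) and $w\prec y_o$ for all $o$. Thus $w\prec z_{o^+}$, and~\eqref{eq:star} gives $q_o\prec z_{o^+}$. Since $z_o$ and $x_o$ never share a frontier, we have $x_o\prec y_o$ or $z_o\prec q_o$. Call $o$ active in the first case. As in \cref{lem:good}, no two active occurrences are complementary. A clause without an active occurrence would give $q_o\prec z_{o^+}\prec q_{o^+}$ all around the clause. So $\I$ is satisfiable.

Conversely, visit $r$ and $w$. Then follow a good ordering in which $x_o$ is replaced by $(q_o,x_o,\bar x_o)$ and $z_o$ by $(z_o,\bar z_o)$. The edges $wz_o$ cause no conflict because $w$ precedes all $y_o$. The other three kinds of non-tree edges cause none by (G1), (G3), and (G2), respectively.

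\emph{Height at most three.} Bipartite graphs are covered by \cref{thm:two}. Let $G$ be a split graph with clique $K$ and independent set $I$. Suppose that a position without leaves contains some $u\in K$. Each of its other vertices lies in $I$ and has a child in $K$, so only the move at $u$ can be legal. Thus, by deleting leaves and making forced moves, we can \emph{simplify} any position: we either find that it is unsolvable or reach an equivalent position that is contained in $I$ and has no leaves.

We make the move at $r$, if it is legal, and simplify. Let $F\ne\emptyset$ be the current position and let $v$ be a legal move in $F$. Then $v$ has exactly one child. This child lies in $K$, and its children are leaves. So simplifying $F^v$ either shows that it is unsolvable or ends in $F\setminus\{v\}$. If the latter happens for some $v$, we continue with $F\setminus\{v\}$, by \cref{lem:mono}. Otherwise, $F$ is unsolvable.
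\end{proof}

Joining $r$ to all other vertices does not change the solutions, and it makes every ordering that starts in $r$ a BFS ordering. It also keeps the split graphs above split. For BFS on split graphs, the bound in~\cite{source} was height~12.

\begin{corollary}
The rooted \cl-tree recognition problem of BFS is \NP-complete for trees of height~3, and on split graphs for trees of height~4.
\end{corollary}

\begin{lemma}\label{lem:claw}
The rooted problem is \NP-complete on claw-free graphs.
\end{lemma}
\begin{proof}
We label each vertex with a set of at most two symbols, and we join two vertices whenever their labels intersect. Each neighborhood is then a union of two cliques, so the graph is claw-free. The symbols are $\sW$ and $\sX_o,\sY_o,\sZ_o$ for $o\in O$. Let $o_1,\dots,o_t$ be the occurrences complementary to $o$. The \emph{$x$-path} and the \emph{$y$-path} of $o$ have the labels
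\begin{align*}
&\{\sX_o\},\ \{\sX_o,\sW\},\ \{\sX_o,\sY_{o_1}\},\ \dots,\ \{\sX_o,\sY_{o_t}\},\ \{\sX_o,\sZ_o\},\\
&\{\sY_o\},\ \{\sY_o,\sW\},\ \{\sY_o,\sZ_o\},\ \{\sZ_o\},\ \{\sZ_o,\sX_{o^-}\}.
\end{align*}
The \emph{spine} is a further path. It starts at the root, which is labeled $\{\sW\}$, and continues with one vertex labeled $\{\sW,\mathsf S\}$ for each symbol $\mathsf S$ of the form $\sX_o$ or $\sY_o$. Below this vertex we attach the path that begins with $\{\mathsf S\}$. This defines $T$. Let $x_o$ be the penultimate vertex of the $x$-path of $o$, and let $y_o$ and $z_o$ be the second and fourth vertices of its $y$-path.

Consider a solution. While the spine is unfinished, one of its vertices is in the frontier. The second vertex of every attached path carries $\sW$, so the whole spine is visited first. From then on, every unfinished path has exactly one vertex in the frontier.
\begin{itemize}
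\item Between the visits of $y_o$ and $z_o$, the frontier contains a vertex with $\sZ_o$. The child of $x_o$ also carries $\sZ_o$, so (G1) holds.
\item If $o$ and $o'$ are complementary, the vertex labeled $\{\sX_{o'},\sY_o\}$ enters the frontier before $x_{o'}$ is visited. At that time, $y_o$ must already have been visited, so (G2) holds.
\item The child of $z_{o^+}$ carries $\sX_o$. So the $x$-path of $o$ is finished before $z_{o^+}$ is visited, and (G3) holds.
\end{itemize}

Conversely, visit the spine first, which is legal. Then follow a good ordering, replacing $x_o$ by the entire $x$-path, $y_o$ by the first three vertices of the $y$-path, and $z_o$ by its last two vertices. Between these blocks, the frontier has exactly the following labels: $\{\sX_o\}$ if the block of $x_o$ is still to come, $\{\sY_o\}$ if the block of $y_o$ is still to come, and $\{\sZ_o\}$ if we are between the blocks of $y_o$ and $z_o$. The block of $y_o$ newly uses $\sW$ and $\sZ_o$, which are free. The block of $x_o$ newly uses $\sW$, the $\sY_{o_i}$, and $\sZ_o$, which are free by (G2) and (G1). The block of $z_o$ newly uses $\sX_{o^-}$, which is free by (G3).
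\end{proof}

The algorithmic side rests on the observation that two conflicting moves create an induced $P_4$.

\begin{lemma}\label{lem:swap}
Let $G$ be $(P_4+sK_1)$-free, and let $u\ne v$ be legal moves in a position $F$ with $|F|\ge s+2$. Then $u$ is legal in $F^v$ and $v$ is legal in $F^u$.
\end{lemma}
\begin{proof}
The sets $F$, $F^u$, and $F^v$ are independent. If $(F^u)^v=(F^v)^u$ is not, then a child $u'$ of $u$ is adjacent to a child $v'$ of $v$. Now $u-u'-v'-v$ is an induced path. Together with any $s$ vertices of $F\setminus\{u,v\}$, it induces $P_4+sK_1$.
\end{proof}

\begin{theorem}\label{thm:p4}
On $(P_4+sK_1)$-free graphs, the rooted problem can be solved in time $n^{2s+\O(1)}$. On cographs, it can be solved in linear time.
\end{theorem}
\begin{proof}
Call a position \emph{small} if it has at most $s+1$ vertices. A \emph{greedy run from $F$ towards $F'$} starts in $F$ and makes arbitrary legal moves at vertices outside $U(F')$ until there are none. For solvable $F$, let $\delta(F)$ be the least number of legal moves from $F$ to a solvable small position.

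\begin{claim*}
If a solvable small position $F'$ can be reached from $F$ by $\delta(F)$ legal moves, then every greedy run from $F$ towards $F'$ ends in $F'$.
\end{claim*}
\begin{claimproof}
We use induction on $d=\delta(F)$. For $d=0$, the run makes no move. Otherwise, let the moves be $v_1,\dots,v_d$ and let the positions be $F=F_0,\dots,F_d=F'$. The positions $F_0,\dots,F_{d-1}$ are solvable, so none of them is small. As $U(F)\setminus U(F')=\{v_1,\dots,v_d\}$ and $v_1$ is legal, the run starts with some move $u=v_j$. Applying \cref{lem:swap} for $i=1,\dots,j-1$ shows that $u$ is legal in $F_i$ and that $v_i$ is a legal move from $F_{i-1}^u$ to $F_i^u$. Since $F_{j-1}^u=F_j$, we can reach $F'$ from $F^u$ by $d-1$ moves. Hence $\delta(F^u)=d-1$, and the induction hypothesis applies.
\end{claimproof}

Build a digraph on the small positions. For all small $F,F'$ and each legal move $v$ in $F$, perform one greedy run from $F^v$ towards $F'$, and add the arc $(F,F')$ if the run ends in $F'$. A path from $\{r\}$ to $\emptyset$ yields a solution. Conversely, by the claim, every nonempty solvable small position $F$ has an arc to a solvable small position $F'$ with $U(F')\subsetneq U(F)$. So such a path exists whenever there is a solution.

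For $s=0$, \cref{lem:swap} applies to any two distinct legal moves. Thus, a legal move stays legal until it is made, and the exchange above shows that it preserves solvability. It therefore suffices to make arbitrary legal moves. First check that no two siblings are adjacent. Then maintain, for each $v$, the number of edges between $\ch(v)$ and the frontier vertices other than $v$. A frontier vertex is a legal move exactly if this number is zero. Each vertex enters and leaves the frontier at most once, so the updates take linear time in total.
\end{proof}

The linear dependence of the exponent on $s$ is optimal. Under ETH, recognition for trees with $k$ leaves is impossible in time $f(k)n^{o(k)}$ for any computable $f$~\cite{source}. Adding all edges between ancestors and descendants changes no position. Afterwards, the vertex set is covered by $k$ cliques, so the graph is $(P_4+kK_1)$-free.

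\begin{theorem}\label{thm:hfree}
Let $H$ be a graph. On $H$-free graphs, the rooted and the unrooted problem can be solved in polynomial time if $H$ is an induced subgraph of $P_4+sK_1$ for some $s$. Otherwise, both are \NP-complete.
\end{theorem}
\begin{proof}
The first case follows from \cref{thm:p4}. For the second, note that the unrooted problem is also hard on split, bipartite, and claw-free graphs. For split graphs, use \cref{lem:root}(a) and add $a$ to the clique. For bipartite graphs, use \cref{lem:root}(b). For claw-free graphs, use \cref{lem:root}(a) and give one new symbol to $r$, $a$, and $b$.

If $H$ contains a triangle, then all bipartite graphs are $H$-free. If $H$ contains an induced $2K_2$ or an induced cycle of length at least four, then all split graphs are $H$-free. Otherwise, $H$ is a $2K_2$-free forest. If it has a vertex of degree at least three, then all claw-free graphs are $H$-free. If not, it consists of isolated vertices and at most one path on at most four vertices, which is the first case.
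\end{proof}

\section{The Intermezzo Problem}\label{sec:intermezzo}

An ordering \emph{satisfies} a triple $(x,y,z)$ of distinct elements if $x\prec y\prec z$ or $y\prec z\prec x$. It satisfies a pair $(y,z)$ if $y\prec z$.

\begin{problem}[General Intermezzo Problem~\cite{source}]~
\begin{description}
\item[Instance:] A finite set $A$ and a set $C$ of triples over $A$.
\item[Question:] Does some ordering of $A$ satisfy all triples?
\end{description}
\end{problem}

\begin{problem}[Intermezzo Problem~\cite{guttmann}]~
\begin{description}
\item[Instance:] A finite set $A$, a set $B$ of pairs, and a set $C$ of pairwise disjoint triples over $A$.
\item[Question:] Does some ordering of $A$ satisfy all pairs and triples?
\end{description}
\end{problem}

\noindent Such an ordering is an \emph{intermezzo ordering}. Let $\pi$ be the reflexive and transitive closure of the given pairs and of all $(y,z)$ with $(x,y,z)\in C$. We assume that $\pi$ is a partial order, since otherwise the answer is no. Let $B_\I$ consist of the pairs in (G2) and (G3), and let $C_\I:=\{(x_o,y_o,z_o)\mid o\in O\}$. The good orderings are exactly the intermezzo orderings of $(A_\I,B_\I,C_\I)$.

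\subsection{Partial Orders of Small Height and Interval Orders}

\begin{theorem}\label{thm:general}
The General Intermezzo problem is \NP-complete if $\pi$ is restricted to orders of height~2, to cs-trees of height~3, to interval orders of height~3, or to lattices. It is polynomial for orders of height~1 and for cs-trees of height~2.
\end{theorem}
\begin{proof}
For height~2, add elements $s$ and $w$ to $A_\I$. Take $C_\I$, the triples $(s,w,z_o)$ and $(z_{o^+},w,x_o)$ for all $o$, and the triples $(s,y_o,x_{o'})$ for all complementary $o,o'$. No element is both a second and a third entry, so $\pi$ has height~2. Every intermezzo ordering satisfies (G1) and (G2), and $w\prec z_{o^+}$ forces (G3). Conversely, we can place $s$ and $w$ in front of a good ordering.

For cs-trees, add instead an element $r$ to $A_\I$. Take $C_\I$, the triples $(z_o,r,y_o)$, and the triples $(f,r,e)$ for $(e,f)\in B_\I$. Then $\pi$ is the cs-tree with the branches $r-x_o$ and $r-y_o-z_o$. The intermezzo orderings are exactly the good orderings preceded by $r$.

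Adding the triples $(r,y_o,z_{o'})$ for all $o,o'$ to this instance preserves the answer, by \cref{lem:good}. It turns $\pi$ into the interval order represented by $(0,1)$ for $r$, $(1,2)$ for each $y_o$, $(2,3)$ for each $z_o$, and $(1,3)$ for each $x_o$. Alternatively, add an element $t$ and the triples $(r,v,t)$ for $v\in A_\I$. This also preserves the answer, and a cs-tree with an added greatest element is a lattice.

For height~1, there are no triples. In a cs-tree of height~2 with root $r$, every triple has the form $(x,r,z)$ and only requires $z\prec x$. So it suffices to test a digraph for cycles.
\end{proof}

Disjoint triples behave differently. The hardness for height~3 in the next theorem is a direct by-product of the Guttmann--Maucher type reduction in \cref{lem:good}.

\begin{theorem}
The Intermezzo problem is \NP-complete for orders of height~3 and for lattices. It is polynomial for orders of height at most~2 and for interval orders.
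\end{theorem}
\begin{proof}
The order of $(A_\I,B_\I,C_\I)$ has height at most~3. For lattices, add a greatest element to the hard cs-trees of~\cite{source} or of \cref{thm:eth} below.

For height at most~2, the answer is always yes. List the minimal elements that are first entries of triples, then the other minimal elements, then the non-minimal elements that are not first entries, and then the rest. Since the triples are disjoint, each triple $(x,y,z)$ has $y$ in the second block, $z$ in the third, and $x$ in the first or the fourth.

For interval orders, we claim that the answer is yes unless some triple $(x,y,z)$ has $y\prec_\pi x\prec_\pi z$. Such a triple clearly cannot be satisfied. If there is none, choose a point in the interval of each element as follows. For a triple with $y\not\prec_\pi x$, choose the point of $x$ to the left of that of $y$. For any other triple we have $x\not\prec_\pi z$, and we choose the point of $z$ to the left of that of $x$. These choices are independent because the triples are disjoint, and the points can be made distinct because the intervals are open. Their left-to-right order extends $\pi$ and satisfies all triples.
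\end{proof}

\subsection{The Intermezzo Problem for CS-trees}

In contrast to \cref{thm:general}, no constant height makes the disjoint version hard on cs-trees.

\begin{theorem}\label{thm:fpt}
If $\pi$ is a cs-tree of height $h$, then the Intermezzo problem can be solved in time $2^{2^{h-1}}|A|^{\O(1)}$.
\end{theorem}
\begin{proof}
We allow $\pi$ to be a disjoint union of cs-trees. The \emph{subinstance} on $S\subseteq A$ consists of the restriction of $\pi$ to $S$ and the triples contained in $S$. Call $S$ \emph{closed} if it contains all ancestors of its elements, and if $y\in S$ implies $z\in S$ for every triple $(x,y,z)$.

For closed $S$, the instance has an intermezzo ordering if and only if the subinstances on $S$ and $A\setminus S$ both have one. Necessity is clear. For sufficiency, concatenate the two orderings. The result extends $\pi$. A triple $(x,y,z)$ that belongs to neither subinstance has $y$ and $z$ in one part and $x$ in the other, so it is satisfied.

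We construct a small closed set. If $v$ is not the second entry of a triple, let $S(v):=\{v\}$. Otherwise, there is a unique triple $(x,v,z)$, and we let
\[ S(v):=\{v\}\cup\bigcup_{v\,\prec_\pi\, w\,\preceq_\pi\, z}S(w). \]
Let $h(v)$ be the size of a longest chain starting in $v$. The elements $w$ in the union form a chain, so their values $h(w)$ are distinct and smaller than $h(v)$. By induction,
\[ |S(v)|\le 1+\sum_{i=1}^{h(v)-1}2^{i-1}=2^{h(v)-1}. \]
The set $S(v)$ is a subtree rooted in $v$, and it contains the third entry of every triple whose second entry it contains. So it is closed if $v$ is minimal.

We solve the subinstance on this set by dynamic programming over its subsets. An element $x$ may be appended to a prefix with element set $D$ exactly if $D$ contains the proper ancestors of $x$ and there is no triple $(x,y,z)$ with $y\in D$ and $z\notin D$. Then we delete $S(v)$ and repeat.
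\end{proof}

For a matching lower bound, we need a shallow cs-tree that synchronizes many branches. The construction imitates the tournament barrier from parallel programming~\cite{barrier}.

\begin{lemma}\label{lem:barrier}
For each $d\ge0$, one can construct in time $2^{\O(d)}$ a positive instance of the Intermezzo problem whose order is a cs-tree of height at most $4d+2$, with the following property. There are pairwise incomparable elements $\mathrm{in}_1,\dots,\mathrm{in}_{2^d}$, each $\mathrm{in}_i$ with a descendant $\mathrm{out}_i$, such that every intermezzo ordering has $\mathrm{in}_i\prec\mathrm{out}_j$ for all $i,j$.
\end{lemma}
\begin{proof}
We construct, in addition, an element $m$ with a child $m'$ such that every intermezzo ordering has $\mathrm{in}_i\preceq m$ and $m'\preceq\mathrm{out}_i$ for all $i$. For $d=0$, take the chain with the two elements $m=\mathrm{in}_1$ and $m'=\mathrm{out}_1$.

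For the step, take two copies of the previous instance, with distinguished pairs $(m_1,m_1')$ and $(m_2,m_2')$. Add a root $\alpha$ with a child $\beta$, and make the roots of both copies children of $\beta$. For $c\in\{1,2\}$, subdivide the edge $m_cm_c'$ to obtain the path $m_c-p_c-q_c-m_c'$. Add the triples $(p_1,\alpha,p_2)$ and $(q_2,\beta,q_1)$. The triples remain disjoint, and the height grows by at most four.

As $\alpha$ and $\beta$ come first, the new triples force $p_2\prec p_1\prec q_1\prec q_2$. Thus, $m_1$ and $m_2$ precede $p_1$, while $m_1'$ and $m_2'$ follow $q_1$. So $(p_1,q_1)$ can serve as the new distinguished pair. To obtain an intermezzo ordering, list $\alpha$ and $\beta$, then intermezzo orderings of the copies up to $m_1$ and $m_2$, then $p_2,p_1,q_1,q_2$, and then the remainders of both orderings.
\end{proof}

\begin{theorem}\label{thm:eth}
The Intermezzo problem is \NP-complete on cs-trees of height $\O(\log|A|)$. Under ETH, it cannot be solved in time $2^{2^{o(h)}}|A|^{\O(1)}$ on cs-trees of height $h$.
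\end{theorem}
\begin{proof}
By a polynomial-time reduction of Tovey~\cite{tovey}, we may assume that each variable of $\I$ occurs at most three times. Take the instance of \cref{lem:barrier} with $d=\max\{1,\lceil\log_2|O|\rceil\}$, and assign a different pair $(\mathrm{in}_o,\mathrm{out}_o)$ to each $o\in O$. Make $x_o$ and $y_o$ children of $\mathrm{out}_o$, make $z_o$ a child of $y_o$, and add the triples $C_\I$.

For each pair $b=(e,f)\in B_\I$, where $e\in\{x_o,y_o\}$, add three new elements:
\begin{itemize}
\item $g_b$, which subdivides the edge directly above $\mathrm{in}_o$;
\item $e_b$, which is a new child of $e$;
\item $f_b$, which subdivides the edge directly above $f$.
\end{itemize}
Then add the triple $(f_b,g_b,e_b)$. All triples are disjoint. In each triple, the second entry is an ancestor of the third, so $\pi$ is the constructed cs-tree. Each occurrence is involved in a bounded number of pairs of $B_\I$, so the height is $4d+\O(1)$.

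Consider an intermezzo ordering. The element $g_b$ is an ancestor of an in-element, and $f_b$ is a descendant of an out-element. So $g_b\prec f_b$ by \cref{lem:barrier}. The triple of $b$ then forces $e\prec e_b\prec f_b\prec f$. Hence, the ordering induces a good ordering.

Conversely, append a good ordering to an intermezzo ordering of the instance from \cref{lem:barrier}. Insert each $g_b$ directly before its element $\mathrm{in}_o$, each $e_b$ directly after $e$, and each $f_b$ directly before $f$. Elements that subdivide the same edge are kept in their tree order. The result extends $\pi$. As $e\prec f$, we have $e_b\prec f_b$, so all triples are satisfied.

This proves \NP-hardness. A 3-SAT instance with $\nu$ variables has $\O(\nu^3)$ distinct clauses, so $|A|=\nu^{\O(1)}$ and $h=\O(\log\nu)$. An algorithm with the stated running time would therefore solve 3-SAT in time $2^{\nu^{o(1)}}\nu^{\O(1)}$, contradicting ETH.
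\end{proof}

\section{Conclusion}

We have classified \cl-tree recognition of Generic Search for all minor-closed classes of trees and for all classes of graphs defined by one forbidden induced subgraph. In particular, hardness begins at height three. Together with the results on the Intermezzo problem, this answers the questions raised in the conclusion of~\cite{source}.

Some finer questions remain. We do not know whether the exponent $\O(k^2)$ in \cref{lem:algo} is optimal, and we have not determined the best constant $c$ for which the Intermezzo problem on cs-trees can be solved in time $2^{2^{ch}}|A|^{\O(1)}$. Our dichotomies also do not cover interval graphs. Finally, one may restrict the tree and the graph at the same time. \Cref{thm:two} shows that on bipartite graphs the obstructions differ from those in \cref{thm:trees}.

\end{document}
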